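\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\title{Coalescence of Resonances in a Three-Level Atom at arbitrary Probe Power and Pump Detuning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the steady-state spectrum of a three-level atom in a pump and a probe field of arbitrary strength. In a V-system with a metastable level, Autler-Townes splitting is known to end at a critical probe power where two complex resonances coalesce. This border was derived for a resonant pump and widely different lifetimes. For the radiatively damped V-system probed on its slower transition we find all coalescences exactly, for any pump power, pump detuning and lifetime ratio. For a strong pump the known transition is one of exactly three, and the other two require a detuned pump. The count persists with a finite laser linewidth if the probed level is sufficiently long-lived. The number three has a topological origin. In every closed V-, $\Lambda$- or cascade-system with a unique field-free steady state, pumped above the weak-probe Autler-Townes threshold, it is the total charge of the coalescences.\\

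PACS number(s): 42.50.Gy, 42.50.Hz, 32.80.Qk
\end{abstract}

\section{Introduction}

Autler-Townes splitting (ATS) \cite{AT}, coherent population trapping \cite{Arimondo} and electromagnetically induced transparency \cite{Boller} all arise when two fields drive transitions with a common level. Since their spectra can look alike, much work has gone into telling them apart. A common criterion uses the two complex poles of the response as a function of the probe detuning \cite{Agarwal,AK,AbiSalloum}. For a resonant pump these have either equal widths and different positions, or a common position and different widths. The two patterns meet at a coalescence, or exceptional point \cite{Heiss}. They underlie a statistical test \cite{ADS} which has been applied to measured spectra \cite{Giner}. In these treatments the probe is weak, and the poles coalesce only for zero pump detuning and one value of the pump power.

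Less is known when the probe saturates its transition. Exact steady states have long been available \cite{Brewer,Whitley,Zanon}, as have time-dependent solutions for special parameters \cite{Coleman}, but these works do not classify the poles. Stepanov \cite{Stepanov} treated an open $\Lambda$-system with equal and vanishingly small decay rates. He found that the poles merge at a certain probe power, and remarked that a pump detuning seems to destroy this.

The work closest to ours is that of von Zanthier, Skornia, Agarwal and Walther \cite{ZSAW}. They considered a single ion in which a fast transition of half-width $\Gamma$ is pumped at Rabi frequency $\epsilon_1$, while a clock transition of half-width $\nu$ is probed at Rabi frequency $\epsilon_2$. Raising the probe power turns ATS into a regime of clock-laser induced coherence (CIC). For a resonant pump and $\Gamma,\epsilon_1\gg\epsilon_2\gg\nu$ they derived the border between the two, which for $\epsilon_1\gg\Gamma$ is $\epsilon_2=\epsilon_1\sqrt{24\nu/\Gamma}$. For a detuned pump they presented numerical results.

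Here we remove both restrictions. For purely radiative damping with $\Gamma\ge\nu$ we locate every coalescence in the half-plane of pump detuning and probe power. If $\epsilon_1^2\ge\Gamma\nu$, there are exactly three for $2\epsilon_1\ge\Gamma$ and exactly four for $2\epsilon_1<\Gamma$. Two of them always lie at nonzero pump detuning, outside the limit studied in \cite{ZSAW}. The numbers three and four are explained by a sum rule which holds for general relaxation rates.

Section 2 introduces the model and reduces the problem to two real equations. These are solved for a resonant pump in Section 3 and for a detuned pump in Section 4. Section 5 adds the laser linewidth, and Section 6 proves the sum rule.

\section{Resonances of the Steady State}

Levels $|1\rangle$ and $|2\rangle$ are coupled to $|3\rangle$ by the pump and the probe, with Rabi frequencies $\epsilon_{1,2}$ and detunings $\delta_{1,2}$ as in \cite{ZSAW}. Relaxation is of Lindblad form, with jumps $i\to j$ at rates $p_{ij}\ge0$ and arbitrary pure dephasing. We assume that the field-free steady state is unique, so that some level can be reached by jumps from both others. The damping rates $g_1,g_2,g_3$ of $\rho_{13},\rho_{23},\rho_{12}$ are then positive. Up to the signs of the detunings, this covers V-, $\Lambda$- and cascade-systems. The V-system of \cite{ZSAW}, with laser linewidth $\gamma$, is the case
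\begin{equation}\label{V}
p_{13}=2\Gamma,\quad p_{23}=2\nu,\quad g_1=\Gamma+\gamma,\quad g_2=\nu+\gamma,\quad g_3=\Gamma+\nu ,
\end{equation}
where $\gamma$ acts as a dephasing of $|3\rangle$. We take $\epsilon_1>0$ and write
\[
\alpha=\epsilon_1^2,\quad \beta=\epsilon_2^2,\quad z=\delta_1^2,\quad w_i=\rho_{33}-\rho_{ii},
\]
\[
A=g_1+i\delta_1,\quad B=g_2-i\delta_2,\quad C=g_3+i(\delta_1-\delta_2).
\]
The coherences obey
\begin{align}
\dot\rho_{13}&=-A\rho_{13}+i\epsilon_1w_1-i\epsilon_2\rho_{12},\nonumber\\
\dot\rho_{32}&=-B\rho_{32}-i\epsilon_2w_2+i\epsilon_1\rho_{12},\\
\dot\rho_{12}&=-C\rho_{12}+i\epsilon_1\rho_{32}-i\epsilon_2\rho_{13},\nonumber
\end{align}
and the lasers move population from $|3\rangle$ to $|i\rangle$ at the net rate $2I_i=2\epsilon_i\im\rho_{i3}$.

As usual \cite{Salomaa}, we first eliminate the coherences. With $\rho_{13}=i\epsilon_1X$, $\rho_{32}=-i\epsilon_2Y$ and $\rho_{12}=\epsilon_1\epsilon_2Z$, the stationary equations are $AX+\beta Z=w_1$, $BY+\alpha Z=w_2$ and $CZ=X+Y$. Their solution is
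\begin{equation}\label{XYZ}
QX=(BC+\alpha)w_1-\beta w_2,\quad QY=(AC+\beta)w_2-\alpha w_1,\quad QZ=Bw_1+Aw_2,
\end{equation}
where $Q=ABC+\alpha A+\beta B$. For real detunings $Q\ne0$, because $Q/AB$ has a positive real part. Hence $I=Gw$, where $G_{ij}=n_{ij}/|Q|^2$ and
\begin{align}
n_{11}&=\alpha\left[g_1|BC+\alpha|^2+\beta(g_3|B|^2+g_2\alpha)\right],\nonumber\\
n_{22}&=\beta\left[g_2|AC+\beta|^2+\alpha(g_3|A|^2+g_1\beta)\right],\\
n_{12}&=n_{21}=-\alpha\beta\re Q .\nonumber
\end{align}
For any complex $w$ one has $w^\dagger Gw=g_1\alpha|X|^2+g_2\beta|Y|^2+g_3\alpha\beta|Z|^2$. The $2\times2$ minors of the map (\ref{XYZ}) are $C/Q$, $1/Q$ and $-1/Q$. The Cauchy-Binet formula thus gives
\begin{equation}
n\equiv|Q|^2\det G=\alpha\beta\left[g_1g_2|C|^2+g_3(g_1\alpha+g_2\beta)\right].
\end{equation}

The population equations have the solution $w=w^0-TI$, where $w^0$ is the field-free value and the real matrix $T$ depends only on the $p_{ij}$. One finds $T_{11}=2(2p_{21}+2p_{23}+p_{12}+p_{32})/\Sigma$, where $\Sigma>0$ is the sum of the principal $2\times2$ minors of the rate matrix. Thus $T_{11}>0$, and by symmetry $T_{22}>0$. All populations have the denominator
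\begin{equation}\label{F}
F=|Q|^2\det(1+TG)=|Q|^2+2h\alpha|BC+\alpha|^2+2k\beta|AC+\beta|^2+\alpha\beta R,
\end{equation}
where $h=g_1T_{11}/2>0$, $k=g_2T_{22}/2>0$ and
\begin{align*}
R={}&T_{11}(g_3|B|^2+g_2\alpha)+T_{22}(g_3|A|^2+g_1\beta)-(T_{12}+T_{21})\re Q\\
&+\det T\,[g_1g_2|C|^2+g_3(g_1\alpha+g_2\beta)].
\end{align*}
For the system (\ref{V}) we have $T_{11}=2/\Gamma$, $T_{22}=2/\nu$, $T_{12}=1/\nu$, $T_{21}=1/\Gamma$, and
\begin{equation}\label{pop}
\rho_{11}=\frac{\nu(n_{11}+n_{12})+n}{\Gamma\nu F},\qquad
\rho_{22}=\frac{\Gamma(n_{22}+n_{12})+n}{\Gamma\nu F}.
\end{equation}

The real quartic $F(\delta_2)$ has no real zero. Such a zero would give a nonzero traceless Hermitian stationary operator. Its positive and negative parts would be stationary, with orthogonal supports. But the support of a stationary state is invariant under all jump operators (see e.g.\ \cite{BN}), so each support contains the level that can be reached from both others, a contradiction.

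Consequently $F$ has exactly two zeros $\lambda_1,\lambda_2$ with positive imaginary part. As in \cite{ZSAW}, these are the {\it resonances}, with positions $\re\lambda_i$ and widths $\im\lambda_i$. They are poles in the probe detuning, and differ from the relaxation eigenvalues whose degeneracies are studied in \cite{Minganti}. A {\it coalescence} is a point $(\delta_1,\beta)$ with $\beta>0$ at which $\lambda_1=\lambda_2$.

The coefficient of $\delta_2^4$ in $F$ is
\[
M=z+M_0,\qquad M_0=g_1^2+2h\alpha .
\]
The problem becomes tractable when the probe power is measured in units of $M$:
\begin{equation}
s=\beta/M,\qquad t=1-s .
\end{equation}
Inserting $|Q|^2=|A|^2|BC+\alpha|^2+2\beta[|B|^2\re(AC)+\alpha\re(AB^*)]+\beta^2|B|^2$ and $s|A|^2=\beta-2h\alpha s$ into (\ref{F}), we obtain
\begin{equation}\label{dec}
F/M=(\delta_2^2+W_1)\left[(\delta_2-t\delta_1)^2+W_2\right]+\alpha J ,
\end{equation}
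with
\begin{align}
W_1&=g_2^2+2k\beta,\qquad W_2=(g_3+g_1s)^2+2h\alpha s^2,\nonumber\\
J&=\alpha+2\re(BC)+2s\re(AB^*)+s(R-4hk|C|^2)\nonumber\\
&=(\kappa s-2)\delta_2^2+2(t-\sigma s)\delta_1\delta_2+j .\label{J}
\end{align}
The last line follows from $\re Q=g_1g_2g_3+(g_1+g_2+g_3)\delta_1\delta_2-g_2z-g_1\delta_2^2+g_1\alpha+g_2\beta$. Its coefficients are
\begin{align}
\kappa&=T_{11}g_3+(T_{12}+T_{21})g_1-T_{12}T_{21}g_1g_2,\nonumber\\
\sigma&=\tfrac12(T_{12}+T_{21})(g_1+g_2+g_3)-T_{12}T_{21}g_1g_2,\nonumber\\
j&=\alpha+2g_2(g_3+g_1s)+s\left[R|_{\delta_2=0}-4hk(g_3^2+z)\right].\label{j}
\end{align}
The bracket in (\ref{j}) is of first degree in $\alpha$, $\beta$ and $z$. Completing the square in (\ref{dec}) gives
\begin{equation}\label{square}
F/M=(\delta_2^2-t\delta_1\delta_2+W_1+y)^2+2\delta_1\Psi\,\delta_2+\Phi ,
\end{equation}
where
\begin{align}
2y&=W_2-W_1+\alpha(\kappa s-2),\label{y}\\
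\Psi&=ty+\alpha(t-\sigma s),\label{Psi}\\
\Phi&=W_1t^2z-y^2-\alpha\left[(\kappa s-2)W_1-j\right].\label{Phi}
\end{align}
The resonances coalesce exactly when $F/M$ is a perfect square, that is, when
\begin{equation}\label{cond}
\delta_1\Psi=0\quad\text{and}\quad\Phi=0 .
\end{equation}

The first condition says that $F$ is even about $\delta_2=t\delta_1/2$. When it holds, $\Phi>0$ gives equal widths and different positions (ATS), and $\Phi<0$ gives a common position and different widths (CIC). When it fails, both the positions and the widths differ. The two regimes therefore exist on the axis $\delta_1=0$, on the curve $\Psi=0$, and nowhere else.

\section{Resonant Pump - $\delta_1=0$}

In this section and the next we consider the system (\ref{V}) with $\gamma=0$ and $\Gamma\ge\nu$, without approximation. We choose units with $\nu=1$ and put
\[
r=\Gamma/\nu,\quad g=r+1,\quad \chi=r-2+2/r>0,\quad \mu=2r+4-1/r .
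\]
Then $h=k=1$, $M_0=r^2+2\alpha$, $\sigma=r+1+1/r$, $\kappa=\chi+4$, and
\[
j=\alpha+2(g+rs)+s\left[2\sigma(\alpha+\beta)+2(r^2-1)^2/r+(2r+2+1/r)z\right].
\]
Using $sz=\beta-sM_0$, Eqs.\ (\ref{y}) and (\ref{Phi}) become
\begin{align}
2y&=(g+rs)^2-1-2\beta+\alpha(2s^2+\kappa s-2),\label{yr}\\
\Phi&=(1+2\beta)t^2z-y^2-\alpha\left[\alpha(2gs-1)+2g^2s-2(r+2)-\beta(\mu+2gt/r)\right].\label{Phir}
\end{align}

For $\delta_1=0$ we have $\beta=M_0s$ and $2y=M_0s^2+(2r+\chi\alpha)s+r(r+2)-2\alpha$. The coalescences are the positive zeros of
\begin{equation}\label{Pi}
\Pi(s)\equiv-4\Phi=M_0^2s^4+2M_0(2r+\chi\alpha)s^3+d_2s^2+d_1s+d_0 ,
\end{equation}
where
\begin{align*}
d_2&=2r^2(r^2+2r+2)+4(3r^2+2r+2)\alpha+(r^2-4r+16+8/r+4/r^2)\alpha^2,\\
d_1&=2(r+2)\left[2r^2-(3r^2+2r-4)\alpha-(6+4/r)\alpha^2\right],\\
d_0&=(r+2)^2(r^2-4\alpha).
\end{align*}

The three leading coefficients are positive, so $\Pi$ is strictly convex for $s\ge0$. Moreover, each of its five terms decreases strictly with $\alpha$ if $\alpha s>0$ is held fixed. For small $\alpha$ all coefficients are positive, whereas $d_0<0$ for $\alpha>r^2/4$. Hence there is a number $\alpha_0$ with $0<\alpha_0\le r^2/4$ such that $\Pi$ takes negative values on $s>0$ if and only if $\alpha>\alpha_0$. At $\alpha=r^2/4$ we have $d_0=0$ and $d_1=-\frac34r^2(r+2)^2(3r-4)$, so $\alpha_0<r^2/4$ exactly when $r>4/3$. Convexity now gives the following result.

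\medskip
{\it For $\alpha>r^2/4$ there is exactly one resonant coalescence, with ATS below it and CIC above it. For $\alpha_0<\alpha<r^2/4$ there are exactly two, with ATS between them. For $\alpha<\alpha_0$ there is none.}
\medskip

At $\alpha=r^2/4$ there is one coalescence if $r>4/3$ and none otherwise. At $\alpha=\alpha_0<r^2/4$ the two zeros merge into one.

To recover \cite{ZSAW}, put $K=r\alpha s$ and let $r\to\infty$ with $\alpha/r^2$ and $K/r^2$ fixed. To leading order $\Pi=K^2-6M_0K+r^2(r^2-4\alpha)$, whose zeros are the quantities $\eta_{1,2}$ of that paper. The larger one gives its border line.

For a strong pump and any $r$, the border $x=\epsilon_2^2/\epsilon_1^2$ tends to the positive root of
\begin{equation}
x^3+2\chi x^2+(r^2-4r+16+8/r+4/r^2)\,x=8(r+2)(3+2/r).
\end{equation}
For equal lifetimes this gives $\epsilon_2=\sqrt3\,\epsilon_1$. For large $r$ it gives $x=(24/r)\,[1+20/(3r)+O(r^{-2})]$.

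\section{Detuned Pump - $\delta_1\ne0$}

Now $\Psi$ must vanish. This excludes $s=1$, where $\Psi=-\alpha\sigma$, and otherwise gives $y=\alpha(\sigma s/t-1)$. Since (\ref{yr}) is linear in $\beta$, the curve $\Psi=0$ has the explicit parametrization
\begin{equation}\label{curve}
2z=r^2\left(s+\frac1s\right)+2r\left(1+\frac1s\right)+\alpha\left(2s+\chi-\frac{2\sigma}{t}\right),\qquad \beta=sM=s(z+M_0).
\end{equation}
Along it, (\ref{Phir}) reads
\begin{align}\label{E}
\frac{\Phi}{s}={}&t^2z\left(2M+\frac1s\right)+\alpha M\left(\mu+\frac{2gt}{r}\right)+\frac{2\alpha(r+2)}{s}\nonumber\\
&-2\alpha g(\alpha+g)-\alpha^2\left(\frac{\sigma^2s}{t^2}-\frac{2\sigma}{t}\right).
\end{align}
Each zero of (\ref{E}) with $z>0$ gives a pair of coalescences at $\delta_1=\pm\sqrt z$. We treat the two branches of the curve in turn.

Let first $q=s-1>0$. From (\ref{curve}),
\[
U\equiv qz=q\left[\frac{r^2}{2}\left(s+\frac1s\right)+r\left(1+\frac1s\right)\right]+\alpha\left[\sigma+\left(\frac r2+\frac1r\right)q+q^2\right].
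\]
Thus $z>0$ on the whole branch, $dU/dq\ge r^2$, and $U-\alpha g/r\ge\alpha r>0$. Also $qM=U+M_0q$ has derivative at least $2(r^2+\alpha)$. Multiplying (\ref{E}) by $q$ gives
\begin{align}
\frac{q\Phi}{s}={}&2q\,(qM)\left(U-\frac{\alpha g}{r}\right)+\frac{q^2U}{s}+\frac{2\alpha(r+2)q}{s}\nonumber\\
&+\alpha\left[\mu\,qM-2g(\alpha+g)q\right]-\alpha^2\left(\frac{\sigma^2}{q}+\sigma^2+2\sigma\right).
\end{align}
Every term increases with $q$. For the square bracket this holds because its derivative is at least $2[\mu r^2-g^2+\alpha(\mu-g)]$, which is positive for $r\ge1$. The sum runs from $-\infty$ to $+\infty$, so it has exactly one zero, and this zero is simple.

Now let $0<s<1$. Since $\sigma\ge3$, Eq.\ (\ref{curve}) shows that $z$ decreases from $+\infty$ to $-\infty$ as $s$ grows. It vanishes at one point $s_1$. On $0<s<s_1$ every nonconstant term of (\ref{E}) decreases, and $\Phi/s\to+\infty$ as $s\to0$. So there is one zero if $\Phi(s_1)<0$, and none otherwise.

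It remains to find the sign of $\Phi(s_1)$. The equation $z=0$ is equivalent to
\[
\alpha=a(s)\equiv\frac{t^2\,[r^2(1+s^2)+2r(1+s)]}{sD},\qquad D=2\sigma t-(r+2/r)t^2+2t^3 .
\]
Because $2\sigma\ge2(r+2/r)$, the function $D$ is positive and increases with $t$ on $0<t<1$. Because $z$ decreases with both $s$ and $\alpha$, the function $a(s)$ decreases, from $\infty$ to $0$. At $z=0$, Eq.\ (\ref{E}) becomes $\Phi/(\alpha s)={\cal B}-a{\cal A}$, where
\begin{align*}
{\cal B}&=r^2(\mu+2gt/r)+2(r+2)/s-2g^2,\\
a{\cal A}&=\frac{r^2(1+s^2)+2r(1+s)}{D}\left\{\sigma^2-\frac ts\left[2\sigma+2(\mu-g)t+\frac{4gt^2}{r}\right]\right\}.
\end{align*}
Here ${\cal B}$ is positive and decreases with $s$. Both factors of $a{\cal A}$ increase with $s$. The first is positive and diverges as $s\to1$, while the second runs from $-\infty$ to $\sigma^2$. Hence ${\cal B}-a{\cal A}$ changes sign exactly once, from positive to negative, at some $s_*$. Therefore $\Phi(s_1)<0$ if and only if $\alpha<\alpha_*\equiv a(s_*)$.

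To bound $\alpha_*$, note that at $s=1/2$
\[
a=\frac{r(5r+12)}{6r+10+4/r}<r,\qquad {\cal A}=2r^2-2r-6+\frac{2}{r^2}<2r^2,\qquad {\cal B}=2r^3+3r^2+6 .
\]
Thus ${\cal B}>a{\cal A}$ there, so $s_*>1/2$ and $\alpha_*<r$. At $\alpha=\alpha_*$ the point $s_*$ is a resonant coalescence, so $\alpha_0\le\alpha_*$. This completes the classification.

\medskip
{\it For every pump power there is exactly one pair of detuned coalescences with $s>1$. There is one further pair, with $s<1$, if $\alpha<\alpha_*$, and none otherwise. In particular, for $\epsilon_1^2\ge\Gamma\nu$ the total number of coalescences is three if $2\epsilon_1\ge\Gamma$ and four if $2\epsilon_1<\Gamma$.}
\medskip

For example, with $\Gamma=\nu=\epsilon_1$ the detuned pair lies at $s\simeq1.375$, $\delta_1\simeq\pm3.56\,\nu$ and $\epsilon_2\simeq4.64\,\nu$.

The location of this pair simplifies when $r\to\infty$ and $\alpha/r\to\infty$. At fixed $s>1$ one then has $z\simeq M\simeq\alpha r(s+1)/(2q)$ and
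\[
\frac{\Phi}{s\alpha^2r^2}\to\frac{(s+1)^2}{2}+\frac{s+1}{q}-\frac{s}{q^2}=\frac{s^4-2s-1}{2q^2}.
\]
By monotonicity, the zero tends to the positive root $s\simeq1.3953$ of $s^4=2s+1$. In physical units,
\begin{equation}\label{far}
\delta_1\simeq\pm1.74\,\epsilon_1\sqrt{\Gamma/\nu},\qquad \epsilon_2\simeq2.06\,\epsilon_1\sqrt{\Gamma/\nu}.
\end{equation}
With $u=\delta_2/\delta_1$ and $b=2q/(s+1)$, the shelved population (\ref{pop}) at these points tends to
\begin{equation}
\rho_{22}=\frac{s\left\{(u+q)^2+b\,[(u-1)^2+s]\right\}}{\left[u^2+qu+2s^2/(s+1)\right]^2}
\simeq\frac{1.86\,(u^2+0.098\,u+0.712)}{(u^2+0.395\,u+1.626)^2}.
\end{equation}
The double pole is not cancelled by the numerator, and it belongs to a signal of order one.

\section{Finite Laser Linewidth}

In experiments on clock transitions $\gamma$ often greatly exceeds $\nu$. We therefore return to physical units, fix $0<\gamma<\Gamma$ and $2\epsilon_1>\Gamma-\gamma$ in (\ref{V}), and let $\nu\to0$. Then $k=g_2/\nu$, while $M_0=g_1^2+2\alpha g_1/\Gamma$ does not depend on $\nu$. Both $\nu\sigma$ and $\nu\kappa$ tend to
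\[
c=(\Gamma^2-\gamma^2)/\Gamma>0 .
\]
We use the two scaled variables $S=s/\nu$ and $\xi=\nu s$. Eq.\ (\ref{j}) gives
\[
j=\alpha+2g_2(g_3+g_1s)+S\left[2g_1(\Gamma^2+\alpha)+(2\Gamma-\gamma^2/\Gamma)z+O(\beta+\nu+\nu z)\right].
\]

For $\delta_1=0$, $\Pi=-4\Phi$ is again a quartic in $s$. At fixed $S$ it tends to
\begin{align}\label{quad}
&\left[(\alpha c-2\gamma M_0)S+\Gamma c-2\alpha\right]^2\nonumber\\
&\quad+4\alpha\left[(cS-2)(\gamma^2+2\gamma M_0S)-\alpha-2\gamma\Gamma-2g_1(\Gamma^2+\alpha)S\right].
\end{align}
This quadratic has leading coefficient $(\alpha c+2\gamma M_0)^2>0$ and constant term $g_1^2[(\Gamma-\gamma)^2-4\alpha]<0$. It has one negative root and one positive root $S_+$. At fixed $\xi$,
\[
\nu^4\Pi\to\xi^2\left[(M_0\xi+\alpha c-2\gamma M_0)^2+8\alpha c\gamma M_0\right],
\]
so the other two zeros of $\Pi$ are not real. For small $\nu$ there is thus exactly one resonant coalescence.

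For $\delta_1\ne0$, the condition $\Psi=0$ gives $y=\alpha(\sigma s/t-1)$ and
\begin{equation}\label{Mg}
2g_2M=\frac{(g_3+g_1s)^2-g_2^2}{S}+\alpha\left(2h\xi+\nu\kappa-\frac{2\nu\sigma}{t}\right).
\end{equation}
Consider any sequence of detuned coalescences with $\nu\to0$.

Suppose that $s<1$ along a subsequence. The last bracket in (\ref{Mg}) is at most $-c+o(1)$. Hence $S$ is bounded, $S(2\gamma M+\alpha c)\to\Gamma c$, and $\beta\to0$. Also $y=\alpha(cS-1)+o(1)$ and $W_1=\gamma^2+2\gamma SM+o(1)$. Dropping nonnegative terms in (\ref{Phi}), we find
\begin{align*}
\Phi/\alpha&\ge2\gamma\Gamma+2g_1\Gamma^2S-\alpha c^2S^2-cS(\gamma^2+2\gamma SM)+o(1)\\
&=2\gamma\Gamma+\Gamma^2(2g_1-c)S+o(1).
\end{align*}
As $c<2g_1$, this contradicts $\Phi=0$.

We may therefore take $q=s-1>0$. By (\ref{Mg}), $M$ lies between two constant multiples of $1+1/q+\xi$. Since $W_1=g_2^2+2g_2SM$ and $j=O(SsM)$, dividing $\Phi=0$ by $SW_1$ gives
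\begin{equation}\label{red}
\frac{zq^2}{S}=\frac{y^2}{SW_1}+\alpha c+o(1).
\end{equation}
The left side is $O(\xi+\xi^2)$, so $\xi$ is bounded away from zero. Then $s\to\infty$, the first term on the right is $O(s^{-2})$, and $z\xi\to\alpha c$. Eq.\ (\ref{Mg}) now reads $2\gamma(z+M_0)=(M_0\xi+\alpha c)(1+o(1))$. Thus $\xi$ is bounded and
\[
(\xi-2\gamma)(M_0\xi+\alpha c)\to0,
\]
which forces $\xi\to2\gamma$.

Conversely, on the curve $\Psi=0$ the function $\Phi/(SW_1)$ is analytic in $(\xi,\nu)$ near $(2\gamma,0)$. At $\nu=0$ it equals $(\xi-2\gamma)(M_0\xi+\alpha c)/(2\gamma)$. The implicit function theorem gives exactly one zero nearby, and at this zero $z\to\alpha c/(2\gamma)>0$. We have proved the following.

\medskip
{\it For $0<\gamma<\Gamma$, $2\epsilon_1>\Gamma-\gamma$ and sufficiently small $\nu$ there are exactly three coalescences. The resonant one lies at $\epsilon_2^2\simeq\nu M_0S_+$ and the detuned pair at}
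\begin{equation}\label{fargamma}
\delta_1\simeq\pm\epsilon_1\sqrt{\frac{\Gamma^2-\gamma^2}{2\gamma\Gamma}},\qquad
\epsilon_2^2\simeq\frac{2\gamma M_0+\alpha c}{\nu}.
\end{equation}

The root $S_+$ of (\ref{quad}) contains the linewidth to all orders in $\gamma/\Gamma$, and reproduces the border of \cite{ZSAW} as $\gamma\to0$. Unlike that border, the detuned pair is sensitive to a small linewidth. For $\nu\ll\gamma\ll\Gamma$ it lies at $\delta_1\simeq\pm\epsilon_1\sqrt{\Gamma/2\gamma}$.

\section{General Case - Arbitrary Relaxation}

We now allow any of the relaxation schemes of Section 2, with $2\epsilon_1\ne|g_3-g_2|$. The function ${\cal D}=(\lambda_1-\lambda_2)^2$ is continuous for $\beta\ge0$ and $\alpha\ge0$, since no zero of $F$ reaches the real axis. Define the {\it charge} of a coalescence as the number of clockwise turns of ${\cal D}$ along a small counterclockwise loop around it in the $(\delta_1,\beta)$ plane. Up to sign, this is the discriminant number used for exceptional points of non-Hermitian bands \cite{Yang}. There the charges in a Brillouin zone add up to zero. On our half-plane the sum is different, and we compute it in three steps.

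{\it The coalescences are bounded, uniformly for bounded $\alpha\ge0$.} From (\ref{j}) and $sz\le\beta$ we have $j=O((1+s)(1+\beta))$. Suppose that $z+\beta\to\infty$ along a sequence of solutions of (\ref{cond}). If $\delta_1=0$, then $2y=M_0s^2+O(s)$ and $\Phi\to-\infty$. Otherwise $ty=\alpha(\sigma s-t)$, and after passing to a subsequence one of three cases occurs.
\begin{itemize}
\item $s\to\infty$. Then $y$ is bounded. By (\ref{y}), $W_1$ and $\beta$ are of order $s^2$, so $z$ is of order $s$. The first term of (\ref{Phi}) is of order $s^5$ and the others are $O(s^3)$.
\item $s$ and $\beta$ are bounded. Then $z\to\infty$ and $t\to1$. The first term of (\ref{Phi}) diverges and the others are bounded.
\item $s$ is bounded and $\beta\to\infty$. Then $y=-k\beta+O(1)$, so $t=O(1/\beta)$ and $z=O(\beta)$. Hence $\Phi=-k^2\beta^2+O(\beta)$.
\end{itemize}
Each case contradicts $\Phi=0$.

{\it For $\alpha>0$ their number is finite.} On the axis, $\Phi$ is a quartic in $s$. On $\Psi=0$ with $s\ne1$, the quantities $\beta$, $z$ and $\Phi$ are rational functions of $s$, and $\Phi$ grows like $s^5$. The value $s=1$ is possible only if $\sigma=0$, and then $\Phi$ is a quadratic in $\beta$ with leading coefficient $-k^2$.

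{\it The total charge is read off from a large rectangle} $|\delta_1|\le L$, $0\le\beta\le L'$. By the first step we can choose it so that ${\cal D}$ has no zero on the right, upper and left sides while the pump power is lowered from $\alpha$ to $0$. On the lower side $F/M=|BC+\alpha|^2$, which gives
\begin{equation}\label{bottom}
{\cal D}=[\delta_1+i(g_3-g_2)]^2+4\alpha .
\end{equation}
For $L>|g_3-g_2|$ the values at the two lower corners therefore stay in the right half-plane. At zero pump power, (\ref{dec}) gives ${\cal D}=f^2$ with
\[
f=t\delta_1+i\left(g_3+g_1s-\sqrt{g_2^2+2k\beta}\,\right).
\]

Take $L$ large, and then $L'>L^2+g_1^2$ large. Follow the three sides from $(L,0)$ to $(-L,0)$. The real part of $f$ starts positive and changes sign three times: at $s=1$ on the right side, at $\delta_1=0$ on the upper side, and at $s=1$ on the left side. At these points $\im f$ is negative, positive and negative, respectively. So $\arg f$ starts near $0$, passes through $-\pi/2$, $-3\pi/2$ and $-5\pi/2$, and ends near $-3\pi$. Thus ${\cal D}$ makes three clockwise turns along these sides, and by continuity it does so at the actual pump power too.

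If $2\epsilon_1>|g_3-g_2|$, the lower side (\ref{bottom}) avoids the negative real axis and adds no turn. Otherwise it crosses that axis once, clockwise if $g_3>g_2$ and counterclockwise if $g_3<g_2$. This proves the sum rule.

\medskip
{\it In every closed three-level system with a unique field-free steady state, the charges of all coalescences add up to}
\begin{equation}\label{sum}
N=\begin{cases}3,&2\epsilon_1>|g_3-g_2|,\\ 3+\operatorname{sgn}(g_3-g_2),&2\epsilon_1<|g_3-g_2|.\end{cases}
\end{equation}

The value $2\epsilon_1=|g_3-g_2|$ is the familiar weak-probe threshold of ATS \cite{AK,AbiSalloum}. It appears here as the pump strength at which one unit of charge crosses the edge $\beta=0$. Above it, a single coalescence of unit charge can never be the only one, whatever the level scheme.

Near a coalescence at $\lambda$, Eq.\ (\ref{square}) gives ${\cal D}\simeq(\Phi+2\delta_1\Psi\lambda)/(\im\lambda)^2$. The charge is therefore $\pm1$ wherever the two conditions (\ref{cond}) vanish transversally, and $\lambda_1$ and $\lambda_2$ are exchanged on going around the point.

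This applies to all coalescences of Sections 3 and 4 when $\epsilon_1^2\ge\Gamma\nu$ and $2\epsilon_1\ne\Gamma$. At the resonant ones $\Pi'\ne0$, and $\Psi\ne0$ because $\alpha\ne\alpha_*$. At the detuned ones $\partial\Psi/\partial\beta=-t\ne0$ at fixed $s$, and $\Phi$ has a simple zero along the curve. Since their number equals $N$, each has charge $+1$.

\section{Conclusions}

We have determined where the two resonances of a doubly driven V-system coalesce. For radiative damping with $\Gamma\ge\nu$ the classification is exact and covers all laser powers and pump detunings. The border between ATS and CIC on resonance is a zero of the convex quartic (\ref{Pi}), which contains the result of \cite{ZSAW} as a limit. Off resonance the two regimes survive on the curve (\ref{curve}), where they always meet at a further pair of points.

With a finite laser linewidth we proved the same count of three for sufficiently small $\nu$, without an explicit bound on $\nu$. For general relaxation we obtained the total charge (\ref{sum}), but not the number of points, since opposite charges may cancel.

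The detuned pair of Section 4 requires $\epsilon_2>\Gamma$, which on a clock transition is far more than is needed to pass from ATS to CIC on resonance. It should be easiest to reach in V-systems with a moderate lifetime ratio, where it can occur at Rabi frequencies and detunings of a few linewidths.

\begin{thebibliography}{99}

\bibitem{AT} S. H. Autler, C. H. Townes, {\it Phys. Rev.} {\bf 100}, 703 (1955).

\bibitem{Arimondo} E. Arimondo, in: {\it Progress in Optics XXXV}, Ed.: E. Wolf, Elsevier, Amsterdam, p. 257 (1996).

\bibitem{Boller} K.-J. Boller, A. Imamoglu, S. E. Harris, {\it Phys. Rev. Lett.} {\bf 66}, 2593 (1991).

\bibitem{Agarwal} G. S. Agarwal, {\it Phys. Rev. A} {\bf 55}, 2467 (1997).

\bibitem{AK} P. Anisimov, O. Kocharovskaya, {\it J. Mod. Opt.} {\bf 55}, 3159 (2008).

\bibitem{AbiSalloum} T. Y. Abi-Salloum, {\it Phys. Rev. A} {\bf 81}, 053836 (2010); arXiv:1002.2148.

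\bibitem{Heiss} W. D. Heiss, {\it J. Phys. A} {\bf 45}, 444016 (2012).

\bibitem{ADS} P. M. Anisimov, J. P. Dowling, B. C. Sanders, {\it Phys. Rev. Lett.} {\bf 107}, 163604 (2011).

\bibitem{Giner} L. Giner et al., {\it Phys. Rev. A} {\bf 87}, 013823 (2013); arXiv:1206.5921.

\bibitem{Brewer} R. G. Brewer, E. L. Hahn, {\it Phys. Rev. A} {\bf 11}, 1641 (1975).

\bibitem{Whitley} R. M. Whitley, C. R. Stroud, Jr., {\it Phys. Rev. A} {\bf 14}, 1498 (1976).

\bibitem{Zanon} T. Zanon-Willette, E. de Clercq, E. Arimondo, {\it Phys. Rev. A} {\bf 84}, 062502 (2011); arXiv:1110.2221.

\bibitem{Coleman} Z. C. Coleman, L. D. Carr, arXiv:1812.04824.

\bibitem{Stepanov} M. G. Stepanov, {\it Autler-Townes doublet probed by strong field}, arXiv:physics/9810038.

\bibitem{ZSAW} J. von Zanthier, C. Skornia, G. S. Agarwal, H. Walther, {\it Phys. Rev. A} {\bf 63}, 013816 (2001); arXiv:quant-ph/0010017.

\bibitem{Salomaa} R. Salomaa, {\it J. Phys. B} {\bf 10}, 3005 (1977).

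\bibitem{BN} B. Baumgartner, H. Narnhofer, {\it J. Phys. A} {\bf 41}, 395303 (2008).

\bibitem{Minganti} F. Minganti, A. Miranowicz, R. W. Chhajlany, F. Nori, {\it Phys. Rev. A} {\bf 100}, 062131 (2019).

\bibitem{Yang} Z. Yang, A. P. Schnyder, J. Hu, C.-K. Chiu, {\it Phys. Rev. Lett.} {\bf 126}, 086401 (2021); arXiv:1912.02788.

\end{thebibliography}
\end{document}
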